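\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example*}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\cin}{c_{\rm in}}
\newcommand{\cout}{c_{\rm out}}
\DeclareMathOperator*{\esslim}{ess\,lim}
\allowdisplaybreaks

\title[Asymmetric exclusion with general source and reservoirs]{Hydrodynamics for asymmetric exclusion on a segment with general source and reservoirs, without artificial viscosity}
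\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study asymmetric exclusion on a finite lattice, with creation and annihilation of particles at every site.
We prove that at the hyperbolic scale the density converges to the entropy solution of a scalar balance law.
The jump law may have infinite range with finite positive mean, the intensity of the source need only be locally integrable, and no symmetric dynamics has to be added.
At an end where the intensity is not integrable, the limit does not depend on the reservoir.
At an end where it is integrable, the reservoir acts through one number, whose convergence is necessary and sufficient for the hydrodynamic limit.
For nearest-neighbor jumps and one-site reservoirs we compute the boundary data, which proves a conjecture of Xu.
We also obtain the hydrostatic limit.
\end{abstract}

\maketitle

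\section{Introduction}

At the hyperbolic scale, the density of an asymmetric exclusion process follows the entropy solution of Burgers equation \cite{Rez91}.
On a segment, reservoirs produce boundary conditions of the type introduced in \cite{BLN79,Otto96}.
Bahadoran \cite{Baha12} proved this for the special reservoirs obtained by averaging the infinite dynamics over a product measure outside the domain.
Xu treated very strong reservoirs in \cite{Xu21}, and very weak or degenerate ones in \cite{Xu22}, after adding a symmetric exclusion of diverging strength.
For general reservoirs working at the speed of the bulk, he conjectured a formula for the boundary data \cite[Section 2.4]{Xu22}.

Xu and Zhao \cite{XZ24} attached a reservoir of density $\rho(i/N)$ and intensity $V(i/N)$ to each site $i$ of the nearest-neighbor process.
Their main result, \cite[Theorem 2.8]{XZ24}, is convergence to the entropy solution of
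\begin{equation}\label{eq:intro}
\partial_tu+\partial_x[mu(1-u)]+V(x)(u-\rho(x))=0,
\end{equation}
where $m$ is the drift.
It requires an added symmetric exclusion of strength $\sqrt N\ll\sigma_N\ll N$, smooth profiles, and
\begin{equation}\label{eq:old}
\int_0^y\frac{dx}{V(x)}=O(y^2),\qquad \int_0^yV(x)[\rho(x)-\rho(0)]^2dx=o(1),\qquad y\to0,
\end{equation}
with the same conditions at $x=1$.
These come from the uniqueness theorem of \cite{Xu24}, and they force $V$ to be non-integrable at both ends.
For integrable $V$ and general reservoirs the problem is left open in \cite[Section 2.4]{XZ24}, even when $V=0$.

The purpose of this article is to remove all of these restrictions.
Theorem \ref{thm:main} holds for $0\le\sigma_N\ll N$, for any irreducible jump law with finite positive mean, for any $0\le V\in L^1_{\rm loc}$ and any measurable $\rho$.
The rates within distance $o(N)$ of the ends are arbitrary.
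At an end where $V$ is not integrable they play no role.
At an end where $V$ is integrable they matter only through the rate at which they fill an empty half-line, which we call the capacity.
The hydrodynamic limit holds for all initial profiles if and only if the capacities converge.
Theorem \ref{thm:explicit} gives the boundary data for one-site reservoirs.
It settles the problem in \cite{XZ24} and the conjecture in \cite{Xu22}, including time-dependent rates.

The proof has two main steps.
The first replaces the stochastic compensated compactness of \cite{Fritz04,FT04}, which is the reason for the added symmetric dynamics in the works above.
We couple the process with a Bernoulli one, as in \cite{Rez91,Baha12}, and follow a quadratic functional that counts pairs of opposite discrepancies.
This yields a two-block estimate for arbitrary initial configurations.
The functional is a microscopic version of the interaction functional of Varadhan, which is used for conservation laws in \cite{GP13} and for difference schemes in \cite{KT23}.
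On $\Z$, without source and for a fixed jump law, general initial data are treated by a different method in \cite{BGRS10}.
In the second step we show that the current which a reservoir injects into an empty half-line is deterministic, and that comparison with this one process determines the boundary condition.
Like \cite{Xu22}, we work with strong boundary traces.
The reduction of a boundary condition to a single flux value has a deterministic counterpart in the flux limiters of \cite{IM17}.

\section{Model and Results}

\subsection{Model}
Let $p:\Z\to[0,\infty)$ satisfy $p(0)=0$ and
\begin{equation}\label{eq:p}
\sum_z|z|p(z)<\infty,\qquad m:=\sum_zzp(z)>0.
\end{equation}
We assume that $p$ is irreducible: for each $z\ne0$, at least one of $z$ and $-z$ is a sum of elements of the support of $p$.
Put
\begin{equation}\label{eq:sigma}
p_N(z):=p(z)+\frac{\sigma_N}2\one_{\{|z|=1\}},\qquad 0\le\sigma_N=o(N).
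\end{equation}
The process $\eta(t)\in\{0,1\}^{\{0,\dots,N\}}$ has generator
\begin{equation*}
\begin{aligned}
L_Nf(\eta)={}&N\sum_{i,j=0}^Np_N(j-i)\eta_i(1-\eta_j)\big[f(\eta^{i,j})-f(\eta)\big]\\
&+\sum_{i=0}^N\big[a_i(1-\eta_i)+b_i\eta_i\big]\big[f(\eta^i)-f(\eta)\big].
\end{aligned}
\end{equation*}
Here $\eta^{i,j}$ is $\eta$ with the sites $i$ and $j$ exchanged, and $\eta^i$ is $\eta$ flipped at $i$.
The flip rates $a_i,b_i\ge0$ depend on $N$.
We assume that, for some $0\le V\in L^1_{\rm loc}((0,1))$ and some measurable $\rho:(0,1)\to[0,1]$,
\begin{equation}\label{eq:rates}
a_{\lfloor Nx\rfloor}\to V(x)\rho(x),\qquad b_{\lfloor Nx\rfloor}\to V(x)(1-\rho(x))\qquad\text{in }L^1_{\rm loc}((0,1)).
\end{equation}
This places no constraint on the rates at distance $o(N)$ from the ends.
An end of $(0,1)$ is called \emph{regular} if $V$ is integrable near it, and \emph{singular} otherwise.

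In \cite{XZ24} the jumps are to nearest neighbors, $(a_i,b_i)=(V\rho,V(1-\rho))(i/N)$ for $0<i<N$, and
\begin{equation}\label{eq:onesite}
(a_0,b_0)=N(\cin^-,\cout^-),\qquad (a_N,b_N)=N(\cin^+,\cout^+).
\end{equation}

\subsection{The balance law and its boundary conditions}
Define
\begin{gather*}
J(u):=mu(1-u),\qquad G(x,u):=V(x)(u-\rho(x)),\\
Q(u,k):=\one_{\{u>k\}}[J(u)-J(k)]=m(u-k)^+(1-u-k).
\end{gather*}
A Lax pair $(f,q)$ consists of a convex $f\in\mathcal C^2([0,1])$ and a primitive $q$ of $J'f'$.
Let $\Sigma=(0,\infty)\times(0,1)$.

\begin{definition}\label{def:sol}
Let $u_0:(0,1)\to[0,1]$, $\alpha:\R_+\to[0,\frac12]$ and $\beta:\R_+\to[\frac12,1]$ be measurable.
A measurable $u:\Sigma\to[0,1]$ is an \emph{entropy solution} of \eqref{eq:intro} with these data if the following hold.
\begin{enumerate}[(i)]
\item $\partial_tf(u)+\partial_xq(u)+f'(u)G(x,u)\le0$ in $\mathcal D'(\Sigma)$ for every Lax pair.
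\item $\esslim_{t\to0+}\|u(t,\cdot)-u_0\|_{L^1}=0$.
\item For almost every $t$,
\begin{align}
u(t,0+)&\in\{\alpha(t)\}\cup[1-\alpha(t),1]\quad\text{if $0$ is regular},\label{eq:left}\\
u(t,1-)&\in[0,1-\beta(t)]\cup\{\beta(t)\}\quad\text{if $1$ is regular}.\notag
\end{align}
\end{enumerate}
\end{definition}

The traces in (iii) exist by (i), see Lemma \ref{lem:trace}.
Condition (iii) is the explicit form of the boundary condition of \cite{BLN79,Otto96}, see \cite[Section 2.2]{Xu22}.
In that condition a left datum above $\frac12$, or a right datum below $\frac12$, is equivalent to the datum $\frac12$, so the ranges of $\alpha$ and $\beta$ cost no generality.
When both ends are singular, we recover \cite[Definition 2.1]{XZ24}.

\begin{proposition}\label{prop:uniq}
There is at most one entropy solution with given data.
\end{proposition}

The next result describes the two kinds of ends.
Its first part shows that the Dirichlet condition of \cite{XZ24,Xu24} needs nothing beyond non-integrability.
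The same statements hold at $x=1$.

\begin{proposition}\label{prop:ends}
\begin{enumerate}[(i)]
\item If $0$ is singular and $\rho(x)\to\rho_0$ as $x\to0$, then every entropy solution satisfies $\esslim_{x\to0+}\int_0^T|u(t,x)-\rho_0|\,dt=0$ for all $T>0$.
\item If $0$ is regular and $u_0=\one_{(1/2,1)}$, then no function is an entropy solution for two different constant values of $\alpha$.
\end{enumerate}
\end{proposition}

\subsection{Hydrodynamic limit}
We say that the initial laws are associated with $u_0$ if, for each $\psi\in\mathcal C([0,1])$,
\begin{equation}\label{eq:init}
\frac1N\sum_{i=0}^N\eta_i(0)\psi\big(\tfrac iN\big)\to\int_0^1u_0\psi\,dx\quad\text{in probability}.
\end{equation}

Suppose that $0$ is regular.
By \eqref{eq:rates} and a diagonal argument, there are integers $0\le n_N=o(N)$ such that
\begin{equation}\label{eq:cut}
\lim_{y\to0+}\limsup_{N\to\infty}\frac1N\sum_{n_N<i\le yN}(a_i+b_i)=0.
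\end{equation}
We regard the sites $0,\dots,n_N$ as the left reservoir.
Let $\zeta$ be the process on $\{0,1,2,\dots\}$ which starts empty, has jump rates $Np_N$, has flip rates $(a_i,b_i)$ for $i\le n_N$, and has no other flips.
The \emph{capacity} of the left reservoir is
\[
\kappa_N^-:=\frac1N\,\E\sum_{i\ge0}\zeta_i(1).
\]
Another choice of $n_N$ changes it by $o(1)$, see Section \ref{sec:outline}.
The map $\eta_i\mapsto1-\eta_{N-i}$ preserves the exclusion dynamics, exchanges the two ends, and exchanges creation with annihilation.
If $1$ is regular, let $\kappa_N^+$ be the left capacity of the transformed process.
Consider the condition
\begin{equation}\label{eq:C}
\kappa_N^-\text{ converges if $0$ is regular},\qquad \kappa_N^+\text{ converges if $1$ is regular}.
\end{equation}
It is void when both ends are singular.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:p}--\eqref{eq:rates}.
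\begin{enumerate}[(i)]
\item Suppose that \eqref{eq:init} and \eqref{eq:C} hold.
The limits in \eqref{eq:C} can be written as $J(\alpha)$ and $J(\beta)$ with constants $0\le\alpha\le\frac12\le\beta\le1$.
The entropy solution $u$ with data $(u_0,\alpha,\beta)$ exists and belongs to $\mathcal C([0,\infty);L^1((0,1)))$.
For all $T>0$ and $\psi\in\mathcal C([0,1])$,
\begin{equation}\label{eq:hl}
\lim_{N\to\infty}\E\sup_{t\le T}\bigg|\frac1N\sum_{i=0}^N\eta_i(t)\psi\big(\tfrac iN\big)-\int_0^1u(t,x)\psi(x)\,dx\bigg|=0.
\end{equation}
\item Every subsequence has a further subsequence along which \eqref{eq:C} holds.
If the empirical density of the process started from $\eta_i=\one_{\{i>N/2\}}$ converges in law, as a process, then \eqref{eq:C} holds along the full sequence.
\end{enumerate}
\end{theorem}

For $c,c'\ge0$, let $\Lambda(c,c')\in[0,1]$ be the smaller root $k$ of $J(k)=c(1-k)-c'k$, that is,
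\[
\Lambda(c,c')=\frac{m+c+c'-\sqrt{(m-c+c')^2+4cc'}}{2m}.
\]
This density is familiar from the stationary state of the open process \cite{DEHP93,San94}.

\begin{theorem}\label{thm:explicit}
Assume \eqref{eq:p}--\eqref{eq:onesite} and \eqref{eq:init}, with $p(z)=0$ for $|z|>1$.
Suppose that \eqref{eq:cut}, or its mirror image, holds with $n_N=0$ at each regular end.
Put $\Lambda_-=\Lambda(\cin^-,\cout^-)$ and $\Lambda_+=\Lambda(\cout^+,\cin^+)$.
Assume one of the following.
\begin{enumerate}[(i)]
\item The four rates are constant in time and depend on $N$ in any way such that $\Lambda_\pm$ converge. The limits are still denoted by $\Lambda_\pm$.
\item The four rates do not depend on $N$ and are locally integrable functions of time.
\end{enumerate}
Then \eqref{eq:hl} holds, where $u\in\mathcal C([0,\infty);L^1((0,1)))$ is the entropy solution with
\[
\alpha=\min\{\Lambda_-,\tfrac12\},\qquad\beta=\max\{1-\Lambda_+,\tfrac12\}.
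\]
\end{theorem}

Case (ii) with $V=0$ contains the conjecture of \cite{Xu22}.
In the model of \cite{XZ24}, the choice $n_N=0$ is allowed whenever $V$ is bounded near the end by a monotone integrable function.

\begin{corollary}\label{cor:static}
In the setting of Theorem \ref{thm:main}(i) or Theorem \ref{thm:explicit}(i), suppose that $V>0$ almost everywhere.
Then there is exactly one entropy solution $u_\infty$ with boundary data $(\alpha,\beta)$ that does not depend on time, and $u(t,\cdot)\to u_\infty$ in $L^1$ as $t\to\infty$.
Any sequence of invariant laws of $L_N$ is associated with $u_\infty$.
Moreover, \eqref{eq:hl} remains true with $\E\sup_{t\le T}$ replaced by $\sup_{t\ge0}\E$.
\end{corollary}

\begin{example*}
Constant $V$ and $\rho$ give the exclusion process with Langmuir kinetics of \cite{PFF03}.
Its hydrodynamic and hydrostatic limits follow from Theorem \ref{thm:explicit} and Corollary \ref{cor:static}.
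In the long-jump model of \cite[Section 1.1]{Xu24}, $p(z)$ is proportional to $z^{-1-\gamma}\one_{\{z>0\}}$ and $V$ to $x^{-\gamma}+(1-x)^{-\gamma}$, with $\gamma>1$.
Both ends are singular, so Theorem \ref{thm:main} proves the equation derived formally there.
\end{example*}

\subsection{Discussion of extended reservoirs}
Condition \eqref{eq:C} is automatic for reservoirs that do not change with $N$.
Let $\sigma_N$ be constant.
Near the left end, let $(a_i,b_i)$ be the sum of $N(\bar a_i,\bar b_i)$, where $\sum_i(\bar a_i+\bar b_i)<\infty$, and of rates whose sum over $0\le i\le yN$ is negligible in the sense of \eqref{eq:cut}.
Let $\mathfrak m(t)$ be the mean number of particles at time $t$ in the unaccelerated half-line process with flip rates $(\bar a_i,\bar b_i)$, started empty.
The coupling of Section \ref{sec:outline} gives $\kappa_N^-=\mathfrak m(N)/N+o(1)$ and $\mathfrak m(t+s)\le\mathfrak m(t)+\mathfrak m(s)$.
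Hence $\kappa_N^-$ converges.
For this class of reservoirs, Theorem \ref{thm:main} therefore confirms the conjecture, recalled in the introduction of \cite{Baha12}, that a boundary acts only through an effective density.
We do not treat flip rates that depend on the occupation of other sites.

\section{Outline of the proof}\label{sec:outline}

We shall compare $\eta$ with several processes of the same kind.
A \emph{system} is a sequence of processes on the sites $\Z\cap N\overline I$, where $I$ is one of $(0,1)$, $(0,\infty)$ and $\R$.
It has jump rates $Np_N$ between its sites, and it starts at some time $s\ge0$ from an arbitrary law.
Its flip rates are bounded for each $N$ and satisfy \eqref{eq:rates} in $L^1_{\rm loc}(I)$, with its own $V$ and $\rho$.
As the only exception, the rates at an end site may be locally integrable functions of time.
Configurations are extended by zero to $\Z$.

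All systems are built from the same Poisson processes, independent of the initial states.
Each ordered pair $(i,j)$ has a clock of rate $Np_N(j-i)$.
When it rings, every system containing both sites replaces $(\eta_i,\eta_j)$ by $(\eta_i\wedge\eta_j,\eta_i\vee\eta_j)$.
Each site $i$ also carries two Poisson processes of unit intensity on $\R_+^2$.
A mark $(t,r)$ of the first sets $\eta_i=1$ at time $t$ in every system with $a_i\ge r$.
A mark of the second sets $\eta_i=0$ in every system with $b_i\ge r$.

This is the basic coupling.
Systems with the same sites and rates remain ordered.
For two systems with the same sites, the number of sites where they differ increases only when a mark acts on just one of them, and then by one.
In particular, two choices of $n_N$ in \eqref{eq:cut} give capacities that differ by $o(1)$.

Let $\mathcal U$ be the set of measurable functions $I\to[0,1]$ with the weak-$\star$ topology of $L^\infty$.
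It is compact and metrizable.
For a sequence $(g_i)$ and $\ell\ge1$, write $\hat g_i=\ell^{-1}\sum_{r=0}^{\ell-1}g_{i+r}$.
Define
\[
u^N(t,x):=\eta_{\lfloor Nx\rfloor}(t),\qquad u^{N,\ell}(t,x):=\hat\eta_{\lfloor Nx\rfloor}(t).
\]

\begin{lemma}[Tightness]\label{lem:tight}
For any system, the laws of $u^N$ on the Skorokhod space of paths $[s,\infty)\to\mathcal U$ are tight, and their limit points are concentrated on continuous paths.
\end{lemma}

Given countably many systems, we may thus pass to a subsequence along which they converge jointly in law.
By Skorokhod's representation theorem we may assume that the convergence is almost sure.
We call the resulting random paths the \emph{limits} of the systems.
They are described by three propositions.

\begin{proposition}\label{prop:strong}
If $u$ is a limit of a system, then for all $T>s$ and all compact $K\subset I$,
\[
\lim_{\ell\to\infty}\limsup_{N\to\infty}\E\int_s^T\!\!\int_K|u^{N,\ell}-u|\,dx\,dt=0.
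\]
\end{proposition}

\begin{proposition}\label{prop:entropy}
A limit of a system almost surely satisfies Definition \ref{def:sol}(i) on $(s,\infty)\times I$.
\end{proposition}

\begin{proposition}\label{prop:capacity}
Suppose that $0$ is regular and the rates do not depend on time.
Every subsequence has a further subsequence along which $\kappa_N^-$ converges to a number in $[0,m/4]$.
If $\kappa_N^-\to J(\alpha)$ with $\alpha\in[0,\frac12]$, then every limit of $\eta$ almost surely satisfies \eqref{eq:left}.
\end{proposition}

Lemma \ref{lem:tight} is proved in Section \ref{sec:tight}, and the three propositions in Sections \ref{sec:compact}, \ref{sec:entropy} and \ref{sec:boundary}.
Section \ref{sec:boundary} also contains the proofs of Theorem \ref{thm:explicit} and Corollary \ref{cor:static}.
Propositions \ref{prop:uniq} and \ref{prop:ends} are proved in Appendix \ref{sec:pde}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
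Let $u$ be a limit of $\eta$.
It is weakly continuous in time, $u(0)=u_0$, and it satisfies Definition \ref{def:sol}(i) by Proposition \ref{prop:entropy}.
By Lemma \ref{lem:trace}, $u$ has one-sided essential limits in $L^1$ at every time $t$.
Weak continuity forces them to equal $u(t)$.
Since the norm is weakly lower semicontinuous, it follows that $u\in\mathcal C([0,\infty);L^1)$, and Definition \ref{def:sol}(ii) holds.
Proposition \ref{prop:capacity} and its mirror image give Definition \ref{def:sol}(iii).
By Proposition \ref{prop:uniq}, $u$ is deterministic and does not depend on the subsequence.
This proves (i).

The first claim in (ii) is part of Proposition \ref{prop:capacity}.
If \eqref{eq:C} fails, it holds along two subsequences with different limits.
By (i) and Proposition \ref{prop:ends}(ii), the process started from $\one_{\{i>N/2\}}$ has different limits along them.
\end{proof}

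Below, $\nu_k$ is the Bernoulli product measure of density $k$, and $\psi_i=\psi(i/N)$ for a function $\psi$.
Constants $C$ may depend on $p$, $T$, the systems and the test functions, but not on $N$, $\ell$, $k$ or $\ve$.

\section{Tightness and local equilibrium}\label{sec:tight}

If $\psi'\in\mathcal C_c^1(\R)$, then
\begin{equation}\label{eq:taylor}
\sum_i|\psi_{i+z}-\psi_i|\le C|z|,\qquad
\sum_i\Big|\psi_{i+z}-\psi_i-\frac zN\psi'_i\Big|\le C|z|\min\Big\{1,\frac{|z|}N\Big\}.
\end{equation}
Also, $N\sum_{|z|\ge\delta N}p(z)\to0$ for each $\delta>0$.
Thus the clocks joining a fixed compact subset of $I$ to the complement of $I$ ring $o(N)$ times on average during $[s,T]$.
They do not affect the limit of any linear functional below.

\begin{proof}[Proof of Lemma \ref{lem:tight}]
Let $\psi\in\mathcal C_c^2(I)$ and $J_i=J_i(\eta):=\sum_zzp(z)\eta_i(1-\eta_{i+z})$.
By \eqref{eq:taylor}, the drift of $N^{-1}\sum_i\psi_i\eta_i$ is
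\begin{equation}\label{eq:drift}
\frac1N\sum_i\Big\{\psi_i'J_i+\psi_i\big[a_i(1-\eta_i)-b_i\eta_i\big]\Big\}+o(1),
\end{equation}
uniformly in $\eta$.
The $\sigma_N$-part contributes $O(\sigma_N/N)$ to the error.
The drift is bounded by \eqref{eq:rates}, and the martingale has predictable quadratic variation $O(1/N)$ on $[s,T]$.
Since $\mathcal U$ is compact and countably many $\psi$ generate its topology, Doob's inequality concludes the proof.
\end{proof}

For two systems $\eta$ and $\xi$, define the discrepancies and their currents by
\begin{gather*}
d_i:=(\eta_i-\xi_i)^+,\qquad w_{i,j}:=\big((\eta_i\vee\eta_j)-(\xi_i\vee\xi_j)\big)^+-d_j,\qquad
w_i:=\sum_zzp(z)w_{i,i+z}.
\end{gather*}
Let $\bar d_i$, $\bar w_{i,j}$, $\bar w_i$ be the same quantities with $\eta$ and $\xi$ exchanged.
Note that $w_{i,j}$ is the change of $d_j$ when the clock $(i,j)$ rings.
Such a ring leaves the discrepancies in place, or moves one between $i$ and $j$, or removes two of opposite signs.
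In particular $d_i+d_j$ does not increase.
Hence, for any function $P\ge0$ on $\Z$,
\begin{equation}\label{eq:jump}
\text{a ring of $(i,j)$ changes }\sum_lP(l)d_l\text{ by at most }w_{i,j}[P(j)-P(i)].
\end{equation}
The definition also gives
\begin{equation}\label{eq:w}
w_{i,j}-w_{j,i}=d_i-d_j,\qquad|w_{i,j}|\le d_i+d_j.
\end{equation}
If $\eta\ge\xi$, then $w_i=J_i(\eta)-J_i(\xi)$. If $\eta\le\xi$, then $w_i=0$.

We use two results of Liggett \cite{Lig76}, \cite[Section VIII.3]{Lig85} on exclusion on $\Z$ with an irreducible translation invariant kernel.
First, a translation invariant stationary law of the basic coupling is concentrated on $\{\eta\ge\xi\}\cup\{\eta\le\xi\}$.
Second, a translation invariant stationary law of the exclusion process is a mixture of the $\nu_k$.

\begin{lemma}\label{lem:oneblock}
Let $K$ be a compact interval in the open domains of two systems running on $[s,T]$.
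Write $\langle g\rangle_N=\E\int_s^TN^{-1}\sum_{i\in NK}g_i(t)\,dt$.
Then $\langle d_i\bar d_{i+z}\rangle_N\to0$ for each $z$, and
\[
\lim_{\ell\to\infty}\limsup_{N\to\infty}\Big\langle\big|\hat d_i-(\hat\eta_i-\hat\xi_i)^+\big|+\big|\hat w_i-Q(\hat\eta_i,\hat\xi_i)\big|\Big\rangle_N=0.
\]
\end{lemma}

\begin{proof}
Let $\mu_N$ be the law of $(\eta(t),\xi(t))$ seen from $i$, where $(t,i)$ is uniform on $[s,T]\times(\Z\cap NK)$.
Take any subsequence along which $\mu_N\to\mu$ and $(1+\sigma_N)^{-1}\to\theta$.
Then $\mu$ is translation invariant.
Apply Dynkin's formula to the spatial average over $NK$ of a local function, and divide by $N(1+\sigma_N)$.
The flips disappear by \eqref{eq:rates}.
Thus $\mu$ is stationary for the basic coupling with the irreducible kernel $\theta p(z)+\frac{1-\theta}2\one_{\{|z|=1\}}$.
So $\mu$ is concentrated on ordered pairs, which gives the first claim.

On ordered pairs, $\hat d_0=(\hat\eta_0-\hat\xi_0)^+$ and
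\[
|\hat w_0-Q(\hat\eta_0,\hat\xi_0)|\le|\hat J_0(\eta)-J(\hat\eta_0)|+|\hat J_0(\xi)-J(\hat\xi_0)|.
\]
All these functions are continuous by \eqref{eq:p}, and the marginals of $\mu$ are mixtures of the $\nu_k$.
The $\limsup$ in the statement is therefore at most $C\sup_k\int|\hat J_0-J(\hat\eta_0)|\,d\nu_k$.
This tends to zero by the law of large numbers, since $\int J_0\,d\nu_k=J(k)$.
\end{proof}

With $\xi\equiv0$, the lemma allows us to replace $\hat J_i$ by $J(\hat\eta_i)$.

\section{Compactness without viscosity}\label{sec:compact}

Fix a system $\eta$, a function $0\le\chi\in\mathcal C_c^2(I)$, and a smooth probability density $\omega$ supported in $(0,1)$.
Put $\omega_\ve=\ve^{-1}\omega(\cdot/\ve)$.
We take $\ve$ so small that the $2\ve$-neighborhood of the support of $\chi$ lies in a fixed compact interval $K\subset I$.

\begin{lemma}\label{lem:twoblock}
For such $\ve$,
\[
\limsup_{\ell\to\infty}\limsup_{N\to\infty}\E\int_s^T\!\!\iint\chi(x)\omega_\ve(h)\Big[\big(u^{N,\ell}(t,x)-u^{N,\ell}(t,x+h)\big)^+\Big]^4dx\,dh\,dt\le C\ve.
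\]
\end{lemma}

\begin{proof}
Fix $k\in[0,1]$.
Let $\xi$ be the stationary system on $\Z$ with law $\nu_k$ and no flips.
Define
\[
H(x,y):=\chi(x)\int_{y-x}^\infty\omega_\ve(h)\,dh,\qquad H_{i,j}:=H\big(\tfrac iN,\tfrac jN\big),\qquad\Gamma(i,j):=H_{i,j}\one_{\{i<j\}},
\]
and
\[
\Phi:=\frac1{N^2}\sum_{i,j}\Gamma(i,j)d_i\bar d_j,\qquad P(i):=\sum_j\Gamma(i,j)\bar d_j,\qquad\bar P(j):=\sum_i\Gamma(i,j)d_i.
\]
For large $N$ we have $0\le\Phi\le C\ve$.
The functions $P$ and $\bar P$ take values in $[0,C\ve N]$, vanish outside $NK$, and are $C$-Lipschitz on $\Z$.
We bound the drift of $\Phi$ from above.

By \eqref{eq:rates}, the flips contribute at most $N^{-2}\sum_i(a_i+b_i)(P(i)+\bar P(i))\le C\ve$.

A ring of $(i,j)$ changes both $d$ and $\bar d$ only if it removes two opposite discrepancies.
Hence, by \eqref{eq:jump}, it changes $N^2\Phi$ by at most
\begin{equation}\label{eq:ring}
w_{i,j}[P(j)-P(i)]+\bar w_{i,j}[\bar P(j)-\bar P(i)]+\Gamma(i,j)d_i\bar d_j+\Gamma(j,i)d_j\bar d_i.
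\end{equation}

Consider first the part $\sigma_N/2$ of the rates.
Sum \eqref{eq:ring} over ordered pairs of neighbors, and use \eqref{eq:w} and $d_i\bar d_i=0$.
With $\Delta_i$ and $\Delta_j$ the discrete Laplacians in the two variables, the contribution is at most
\[
\frac{\sigma_N}{2N}\bigg\{\sum_{i<j}d_i\bar d_j(\Delta_i+\Delta_j)H_{i,j}+\sum_id_i\bar d_{i+1}\big(2H_{i,i+1}-H_{i,i}-H_{i+1,i+1}\big)\bigg\}.
\]
For fixed $\ve$ the expression in braces is bounded, so this is $o(1)$.

Now consider the part $p$.
The clocks of length greater than $L$, including those acting on $\xi$ alone, contribute at most $C\sum_{|z|>L}|z|p(z)$.
Indeed, such a clock changes $N^2\Phi$ by at most $C|z|$, and only if one of its ends is in $NK$.
For a fixed length $z$ and $|l-i|>|z|$,
\[
\Gamma(i+z,l)-\Gamma(i,l)=\one_{\{i<l\}}\Big[\frac zN\partial_xH\big(\tfrac iN,\tfrac lN\big)+O_\ve(N^{-2})\Big],
\]
and similarly in the second variable.
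By \eqref{eq:w}, the terms with $|l-i|\le|z|$ and the last two terms of \eqref{eq:ring} contribute at most
\[
\frac{C_{z,\ve}}N\sum_{i\in NK}\sum_{|r|\le2|z|}d_i\bar d_{i+r}.
\]
This vanishes on average by Lemma \ref{lem:oneblock}.
Letting $N\to\infty$ and then $L\to\infty$ in Dynkin's formula, we obtain
\[
\liminf_{N\to\infty}\E\int_s^T\frac1{N^2}\sum_{i<j}\Big[\partial_xH\big(\tfrac iN,\tfrac jN\big)w_i\bar d_j+\partial_yH\big(\tfrac iN,\tfrac jN\big)d_i\bar w_j\Big]dt\ge-C\ve.
\]
Here $\partial_yH=-\chi(x)\omega_\ve(y-x)$, while $\partial_xH+\partial_yH$ is bounded by $|\chi'(x)|\one_{\{y-x<\ve\}}$.
Therefore
\begin{equation}\label{eq:interaction}
\limsup_{N\to\infty}\E\int_s^T\frac1{N^2}\sum_{i,j}\chi\big(\tfrac iN\big)\omega_\ve\big(\tfrac{j-i}N\big)\big[d_i\bar w_j-w_i\bar d_j\big]dt\le C\ve.
\end{equation}

The weights in \eqref{eq:interaction} are smooth, so each of the four factors may be replaced by its block average.
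We then apply Lemma \ref{lem:oneblock} to $(\eta,\xi)$ and to $(\xi,\eta)$, and replace $\hat\xi_i$ by $k$.
With $\lambda=\hat\eta_i$ and $\lambda'=\hat\eta_j$, the bracket becomes
\[
(\lambda-k)^+Q(k,\lambda')-Q(\lambda,k)(k-\lambda')^+=m(\lambda-k)^+(k-\lambda')^+(\lambda-\lambda').
\]
Its integral over $k\in[0,1]$ is $\frac m6[(\lambda-\lambda')^+]^4$.
The integrands are bounded and $C$ does not depend on $k$, so Fatou's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:strong}]
For $v\in\mathcal U$, put $v_\ve(x)=\int\omega_\ve(h)v(x+h)\,dh$.
Then $|\int\chi(v-v_\ve)\,dx|\le C\ve$.
Using $|r|=2r^+-r$, H\"older's inequality and Lemma \ref{lem:twoblock}, we get
\[
\limsup_{\ell\to\infty}\limsup_{N\to\infty}\E\int_s^T\!\!\int\chi\,\big|u^{N,\ell}-(u^{N,\ell})_\ve\big|\,dx\,dt\le C\ve^{1/4}.
\]
For fixed $\ve$ and $\ell$, weak convergence gives $(u^{N,\ell})_\ve\to u_\ve$ pointwise on $[s,T]\times\operatorname{supp}\chi$, almost surely.
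Finally $u_\ve\to u$ in $L^1_{\rm loc}$ as $\ve\to0$.
\end{proof}

\section{Entropy inequality}\label{sec:entropy}

\subsection{Comparison of two systems}
Let $u$ and $v$ be the limits of two systems $\eta$ and $\xi$ running from time $s$.
Primes denote the domain, the rates and the profiles of $\xi$.
Put
\[
\delta_i:=(a_i-a_i')^++(b_i'-b_i)^+,\qquad e:=|V\rho-V'\rho'|+|V(1-\rho)-V'(1-\rho')|.
\]

\begin{lemma}\label{lem:kato}
\begin{enumerate}[(i)]
\item Almost surely, in $\mathcal D'((s,\infty)\times(I\cap I'))$,
\[
\partial_t(u-v)^++\partial_xQ(u,v)\le e-V'(u-v)^+.
\]
\item Suppose that $0$ is a regular end for both systems, and that for some $g\in L^1((s,T))$,
\[
\lim_{y\to0+}\limsup_{N\to\infty}\int_s^T\Big(\frac1N\sum_{0\le i\le yN}\delta_i-g(t)\Big)^+dt=0.
\]
Then almost surely $Q(u(t,0+),v(t,0+))\le g(t)$ for almost every $t\in(s,T)$.
\end{enumerate}
\end{lemma}

The traces in (ii) exist by Lemma \ref{lem:trace} and Proposition \ref{prop:entropy}, whose proof uses only (i).

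\begin{proof}
For (i), take $0\le\varphi\in\mathcal C_c^\infty((s,T)\times(I\cap I'))$ with $T$ arbitrary.
Let $F(t)=N^{-1}\sum_i\varphi_i(t)d_i(t)$, so that $F(s)=F(T)=0$.
We bound each jump of $F$ from above.
For a ring of $(i,j)$ we use the bound $N^{-1}w_{i,j}(\varphi_j-\varphi_i)$ from \eqref{eq:jump}.
Call a mark \emph{bad} if it is a creation mark acting on $\eta$ alone or an annihilation mark acting on $\xi$ alone.
Bad marks at $i$ occur at rate $\delta_i$.
Checking the cases, we see that a mark at $i$ changes $d_i$ by at most
\begin{equation}\label{eq:mark}
\one_{\{\text{the mark is bad}\}}-d_i\one_{\{\text{the mark acts on }\xi\}}.
\end{equation}
Now replace the sum of all these upper bounds by its compensator.
As in Lemma \ref{lem:tight}, the error is a martingale whose quadratic variation has mean $O(1/N)$.
By \eqref{eq:w}, the $\sigma_N$-part of the compensator has rate $\frac{\sigma_N}2\sum_id_i\Delta\varphi_i=O(\sigma_N/N)$.
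With \eqref{eq:taylor}, this gives
\begin{equation}\label{eq:microkato}
\int_s^T\frac1N\sum_i\Big\{(\partial_t\varphi)_id_i+(\partial_x\varphi)_iw_i+\varphi_i\big[\delta_i-(a_i'+b_i')d_i\big]\Big\}dt\ge-o(1),
\end{equation}
where $o(1)$ tends to zero in probability.
By \eqref{eq:rates}, we may replace $a_i'+b_i'$ by a continuous function close to $V'$ in $L^1_{\rm loc}$.
We then pass to block averages and apply Lemma \ref{lem:oneblock} and Proposition \ref{prop:strong}.
A countable family of test functions suffices, and (i) follows.

For (ii), take $\varphi=\phi(t)\theta(x/y)$ with $y$ small.
Here $0\le\phi\in\mathcal C_c^\infty((s,T))$, and $\theta$ is smooth, nonincreasing, equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$.
Drop the negative term in \eqref{eq:mark}.
The expected number of bad marks in $[0,yN]$ is $O(N)$, so the martingale still vanishes.
Since $\varphi$ is constant in $x$ near $0$, the clocks produce no boundary term.
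Thus \eqref{eq:microkato} holds without the term $(a_i'+b_i')d_i$.
The term with $\partial_t\varphi$ is $O(y)$.
Letting $N\to\infty$ and then $y\to0$, we obtain
\[
\int_s^T\phi(t)\big[g(t)-Q(u(t,0+),v(t,0+))\big]dt\ge0.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:entropy}}
From \eqref{eq:drift}, Lemma \ref{lem:oneblock} and Proposition \ref{prop:strong}, almost surely
\begin{equation}\label{eq:weak}
\partial_tu+\partial_xJ(u)+G(x,u)=0\quad\text{in }\mathcal D'((s,\infty)\times I).
\end{equation}
It remains to treat entropies with $f(0)=f'(0)=0$.

Fix constants $a,b\ge0$ and let $R(k)=a(1-k)-bk$.
On $\Z$, exclusion leaves each $\nu_k$ invariant, and flips with constant rates preserve the family of these measures.
So the system on $\Z$ with flip rates $(a,b)$, started from $\nu_{k_0}$ at a time $r\ge s$, has law $\nu_{k(t)}$, where $\dot k=R(k)$ and $k(r)=k_0$.
Its limit is $k(t)$.
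By Lemma \ref{lem:kato}(i), for $t>r$,
\begin{equation}\label{eq:frozen}
\partial_t(u-k(t))^++\partial_xQ(u,k(t))\le e-(a+b)(u-k(t))^+,
\end{equation}
where $e=|V\rho-a|+|V(1-\rho)-b|$.
Almost surely this holds for all rational $(a,b,r,k_0)$, and then by continuity for all values.

Let $0\le\Theta\in\mathcal C_c^\infty((s,\infty)\times I\times(0,1))$.
If its time support is short enough, we can choose $r$ before that support so that the curves $k(\cdot)$ cover the $(t,k)$-support of $\Theta$.
Test \eqref{eq:frozen} with $\Theta(t,x,k(t))\exp\{-(a+b)(t-r)\}$ and integrate over $k_0\in[0,1]$.
The exponential is the Jacobian $\partial k(t)/\partial k_0$, so
\[
\iiint\Big\{(u-k)^+\big[\partial_t\Theta+\partial_k(R\Theta)-(a+b)\Theta\big]+Q(u,k)\partial_x\Theta+e\Theta\Big\}dk\,dx\,dt\ge0.
\]
A partition of unity in time removes the restriction on the support.
Integrate by parts in $k$, and use $R(k)-(a+b)(u-k)=R(u)$ and $|R(u)+G(x,u)|\le e$.
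This gives
\[
\iiint\Big\{(u-k)^+\partial_t\Theta+Q(u,k)\partial_x\Theta-\one_{\{u>k\}}G(x,u)\Theta\Big\}dk\,dx\,dt\ge-2\iiint e\,\Theta\,dk\,dx\,dt.
\]
The left-hand side is linear in $\Theta$ and does not involve $(a,b)$.
Split $\Theta$ by a partition of unity in $x$ of small mesh and bounded overlap.
On each piece, take for $a$ and $b$ the averages of $V\rho$ and $V(1-\rho)$.
The sum of the right-hand sides tends to zero with the mesh, since these two functions are in $L^1_{\rm loc}$.
Hence the left-hand side is nonnegative.
Letting $\Theta$ approach $\varphi(t,x)f''(k)$ yields the entropy inequality for $f$.
\qed

\section{Boundary conditions and stationary states}\label{sec:boundary}

\subsection{Proof of Proposition \ref{prop:capacity}}
For rational $s\ge0$, let $\zeta^s$ be the half-line system in the definition of $\kappa_N^-$, started empty at time $s$.
Pass to a subsequence along which $\eta$ and all the $\zeta^s$ have limits $u$ and $v^s$.
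Each $v^s$ satisfies \eqref{eq:weak} and the entropy inequalities on $(s,\infty)\times(0,\infty)$, with $G=0$.

\emph{Step 1: finite propagation.}
Let $\bar m=\sum_{z>0}zp(z)$.
Let $\theta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,\delta]$ and to $1$ on $[2\delta,\infty)$.
Consider
\[
\frac1N\sum_i\theta\big(\tfrac iN-\bar m(t-s)\big)\zeta_i^s(t).
\]
For large $N$ it is not affected by flips.
Jumps to the left do not increase it.
By \eqref{eq:taylor}, the contribution of the $p$-jumps to the right exceeds the loss from the time derivative by at most $o(1)$.
The $\sigma_N$-part is $O(\sigma_N/N)$.
So its expectation tends to zero.
It follows that $v^s(t,x)=0$ for $x>\bar m(t-s)$, and that, in mean,
\[
\frac1N\sum_i\zeta_i^s(t)\to M^s(t):=\int_0^\infty v^s(t,x)\,dx.
\]
By \eqref{eq:weak} and Lemma \ref{lem:trace},
\begin{equation}\label{eq:mass}
M^s(t)=\int_s^tJ(v^s(r,0+))\,dr.
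\end{equation}

\emph{Step 2: $v^s\le\frac12$.}
The entropy $(v-\frac12)^+$ has flux $Q(v,\frac12)\le0$.
Hence, with $\theta$ as above, $\int(v^s-\frac12)^+\theta\,dx$ is essentially nonincreasing in time.
It tends to zero as $t\downarrow s$ by Step 1.
As $\delta$ is arbitrary, $v^s\le\frac12$.

\emph{Step 3: the injected current is deterministic.}
For $t\ge s$ we have $\zeta^s(t)\le\zeta^0(t)$, so $v^s\le v^0\le\frac12$.
Since $J$ increases on $[0,\frac12]$, \eqref{eq:mass} gives $M^s(t)\le M^0(t)-M^0(s)$.
On the other hand, $\sum_i(\zeta_i^0-\zeta_i^s)$ is nonincreasing in time, which gives the opposite inequality.
Thus
\[
M^0(t)-M^0(s)=M^s(t).
\]
Now $\zeta^s(t)$ depends only on the clocks and marks in $(s,t]$, and its law depends only on $t-s$.
So $M^0$ has independent stationary increments along rational times.
By \eqref{eq:mass}, it is nondecreasing and $\frac m4$-Lipschitz.
Cutting $[0,t]$ into $n$ equal parts gives $\operatorname{Var}M^0(t)\le n(mt/4n)^2\to0$.
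Therefore $M^0(t)=\kappa t$ with a constant $\kappa\in[0,m/4]$, and $\kappa=\E M^0(1)=\lim\kappa_N^-$ along the subsequence.
Write $\kappa=J(\alpha)$ with $\alpha\in[0,\frac12]$.
By \eqref{eq:mass} and Step 2, $v^0(t,0+)=\alpha$ for almost every $t$.

\emph{Step 4: comparison.}
The systems $\eta$ and $\zeta^0$ have the same flip rates on $\{0,\dots,n_N\}$.
By \eqref{eq:cut}, Lemma \ref{lem:kato}(ii) applies to them in both orders with $g=0$.
So $\gamma=u(t,0+)$ satisfies $Q(\alpha,\gamma)\le0$ and $Q(\gamma,\alpha)\le0$ for almost every $t$.
The first inequality excludes $\gamma<\alpha$, and the second excludes $\alpha<\gamma<1-\alpha$.
This is \eqref{eq:left}.
\qed

\subsection{Proof of Theorem \ref{thm:explicit}}
We follow the proof of Theorem \ref{thm:main}.
By symmetry, it is enough to verify \eqref{eq:left} when $0$ is regular.
We drop the superscript from $\cin^-$ and $\cout^-$.
The function
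\[
h(k):=J(k)-\cin(1-k)+\cout k
\]
is concave, and $h(0)\le0\le h(1)$.
So $h\le0$ on $[0,\Lambda(\cin,\cout)]$ and $h\ge0$ on $[\Lambda(\cin,\cout),1]$.

Fix a rational $k\in(0,1)$ and put
\[
c:=\frac{J(k)+\cout k}{1-k}=\cin+\frac{h(k)}{1-k}\ge0.
\]
Let $\xi$ be the system on $\{0,\dots,N\}$, started from $\nu_k$, whose only flip rates are $N(c,\cout)$ at $0$ and $N(0,m(1-k))$ at $N$.
Its law is $\nu_k$ at all times.
To check this, apply the adjoint of its generator in $L^2(\nu_k)$ to the constant $1$.
The exclusion part gives $Nm(\xi_N-\xi_0)$.
Flips at a site $i$ with rates $N(c_1,c_2)$ give
\[
N\,\frac{c_1(1-k)-c_2k}{k(1-k)}\,(\xi_i-k).
\]
This equals $Nm(\xi_0-k)$ at the left end and $-Nm(\xi_N-k)$ at the right end.
The three terms add up to zero.

For the pair $(\eta,\xi)$ we have $\delta_0=Nh(k)^-/(1-k)$, and for the pair $(\xi,\eta)$ we have $\delta_0=Nh(k)^+/(1-k)$.
The other sites are negligible by \eqref{eq:cut}.
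In case (ii), apply Lemma \ref{lem:kato}(ii) with $g=h(k)^\mp/(1-k)$.
In case (i), apply it with $g=0$, to the first pair if $k>\Lambda_-$ and to the second if $k<\Lambda_-$.
In both cases, for almost every $t$ and all rational $k\in(0,1)$, the trace $\gamma=u(t,0+)$ satisfies
\[
Q(\gamma,k)\le0\ \text{ if }k>\Lambda_-,\qquad Q(k,\gamma)\le0\ \text{ if }k<\Lambda_-.
\]
If $\gamma<\alpha$, any rational $k\in(\gamma,\alpha)$ violates the second inequality.
If $\alpha<\gamma<1-\alpha$, then $\alpha=\Lambda_-$, and a rational $k$ slightly above $\alpha$ violates the first.
Hence \eqref{eq:left} holds.
\qed

\subsection{Proof of Corollary \ref{cor:static}}
Let $\overline\eta$ and $\underline\eta$ be the processes started from the full and the empty configuration, with limits $\overline u$ and $\underline u$.
By order preservation, $\E\overline\eta_i(t)$ is nonincreasing and $\E\underline\eta_i(t)$ is nondecreasing in $t$.
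Their difference $e_i(t)\ge0$ satisfies $\frac d{dt}\sum_ie_i=-\sum_i(a_i+b_i)e_i$.
Hence $t\sum_i(a_i+b_i)e_i(t)\le N+1$, and in the limit
\[
\int_0^1V(x)\big[\overline u(t,x)-\underline u(t,x)\big]dx\le\frac1t.
\]
Since $V>0$ almost everywhere, $\overline u(t)$ decreases and $\underline u(t)$ increases to the same function $u_\infty$.
Every entropy solution is the limit of the process with a suitable product initial law.
It therefore lies between $\underline u$ and $\overline u$, and converges to $u_\infty$.

For $t\ge t_0$, $\eta(t)$ lies between copies of $\underline\eta$ and $\overline\eta$ started at time $t-t_0$.
So, for any initial laws,
\[
\limsup_{N\to\infty}\sup_{t\ge t_0}\E\bigg|\int_0^1(u^N(t)-u_\infty)\psi\,dx\bigg|\le2\|\psi\|_\infty\|\overline u(t_0)-\underline u(t_0)\|_{L^1}.
\]
The right-hand side vanishes as $t_0\to\infty$.
Together with \eqref{eq:hl} on $[0,t_0]$, this gives the convergence uniformly in time.
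It also shows that invariant laws are associated with $u_\infty$.
Applying \eqref{eq:hl} to these laws shows that $u_\infty$ is an entropy solution.
It is the only time-independent one, because all solutions converge to it.
\qed

\appendix

\section{Facts concerning the balance law}\label{sec:pde}

By approximation, Definition \ref{def:sol}(i) implies that for every $k\in[0,1]$,
\begin{equation}\label{eq:semi}
\begin{aligned}
\partial_t(u-k)^++\partial_xQ(u,k)&\le-\one_{\{u>k\}}G(x,u),\\
\partial_t(k-u)^++\partial_xQ(k,u)&\le\one_{\{u<k\}}G(x,u).
\end{aligned}
\end{equation}

\subsection{Traces}
We use the strong trace theorem of Panov \cite{Pan07}, which extends that of Vasseur \cite{Vas01}, in the following form.
Let $u$ be a measurable $[0,1]$-valued function on an open rectangle $O$.
Suppose that, for every $k$, the distribution
\begin{equation}\label{eq:quasi}
\partial_t|u-k|+\partial_x\big[\operatorname{sgn}(u-k)(J(u)-J(k))\big]
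\end{equation}
is a finite measure on $O$.
Then the restrictions of $u$ to segments parallel to a side of $O$ have an essential limit in $L^1$ at that side.
For the sides where $x$ is constant, this uses that $J$ is not constant on any interval.

\begin{lemma}\label{lem:trace}
Suppose that $u$ satisfies Definition \ref{def:sol}(i) on a bounded rectangle $O=(t_1,t_2)\times(x_1,x_2)$, and that $V\in L^1((x_1,x_2))$.
Then $u$ has a strong $L^1$ trace on each side of $O$.
\end{lemma}

\begin{proof}
By \eqref{eq:semi}, the distribution \eqref{eq:quasi} is an integrable function minus a nonnegative measure.
Test it with cutoff functions that increase to $1$ on $O$ and have gradients bounded in $L^1$.
This shows that the measure is finite.
\end{proof}

\subsection{Proof of Proposition \ref{prop:uniq}}
Let $u$ and $v$ be two solutions with the same data.
Kruzhkov's doubling of variables \cite{Kru70}, applied to \eqref{eq:semi}, gives
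\[
\partial_t(u-v)^++\partial_xQ(u,v)+V(u-v)^+\le0\quad\text{in }\mathcal D'(\Sigma).
\]
Local integrability of $V$ is enough here.
Indeed, for $\lambda,\lambda'\in[0,1]$,
\[
\one_{\{\lambda>\lambda'\}}\big[G(y,\lambda')-G(x,\lambda)\big]\le-V(x)(\lambda-\lambda')^++|V(x)-V(y)|+|(V\rho)(x)-(V\rho)(y)|,
\]
and translations are continuous in $L^1_{\rm loc}$.
Hence, for almost every $t$ and every absolutely continuous $\theta\ge0$ with compact support in $(0,1)$,
\begin{equation}\label{eq:contraction}
\int_0^1(u-v)^+(t)\,\theta\,dx+\int_0^t\!\!\int_0^1V(u-v)^+\theta\,dx\,dr\le\int_0^t\!\!\int_0^1Q(u,v)\theta'\,dx\,dr.
\end{equation}
Take $\theta$ rising from $0$ to $1$ in $(0,y)$, equal to $1$ on $[y,1-y]$, and falling to $0$ in $(1-y,1)$.
The right-hand side is bounded uniformly in $y$.
So $V(u-v)^+$ is integrable on $(0,t)\times(0,1)$.

If $0$ is regular, let $\theta'=2/y$ on $(y/2,y)$.
As $y\to0$, the left end contributes $\int_0^tQ(u(r,0+),v(r,0+))\,dr$.
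This is nonpositive, because $J$ is nonincreasing on the set $\{\alpha\}\cup[1-\alpha,1]$.

If $0$ is singular, choose $y'\in(0,y)$ with $\int_{y'}^yV=1$, and let $\theta'=V$ on $(y',y)$.
Since $|Q(u,v)|\le m(u-v)^+$, the left end contributes at most $m\int_0^t\int_0^yV(u-v)^+$, which tends to zero.

The right end is treated symmetrically.
Thus \eqref{eq:contraction} gives $u\le v$, and likewise $v\le u$.
\qed

\subsection{Proof of Proposition \ref{prop:ends}}
(i) Fix $k\in(\rho_0,1)$, and $y,\delta>0$ such that $\rho\le k-\delta$ on $(0,y)$.
Fix $0\le\phi\in\mathcal C_c^1((0,\infty))$.
For $f\in\mathcal C^2([0,1])$ vanishing on $[0,k]$, put
\[
q(\lambda)=\int_0^\lambda J'f',\qquad E_f(x)=\int\phi(t)\,q(u(t,x))\,dt.
\]
If $f$ is convex, the entropy inequality gives
\[
E_f'\le C-\delta V\int\phi f'(u)\,dt\quad\text{in }\mathcal D'((0,y)).
\]
As $E_f$ is bounded, it has an essential limit at $0$, and $V\int\phi f'(u)\,dt$ is integrable on $(0,y)$.
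Since $|q|\le mf'$, the function $V|E_f|$ is integrable too.
But $V$ is not, so the limit is zero.

By linearity, the same holds without convexity.
Take $f'(\lambda)=J'(\lambda)[(\lambda-k)^+]^2$.
Then $q$ is zero on $[0,k]$ and positive on $(k,1]$.
Therefore $\esslim_{x\to0+}\int\phi(u-k)^+dt=0$.
The same argument applies to $(k-u)^+$ for $k<\rho_0$, and (i) follows.

(ii) Suppose that $u$ is a solution for two constants $\alpha<\alpha'\le\frac12$.
Then \eqref{eq:left} forces $u(t,0+)\ge1-\alpha$, so $Q(u(t,0+),\frac12)\le-c$ with $c=J(\frac12)-J(\alpha)>0$.
Choose a smooth $\theta\ge0$ supported in $[0,\frac12)$, with $\theta(0)=1$ and $\int V\theta<c$.
By \eqref{eq:semi}, for almost every $t$,
\[
0\le\int_0^1\big(u(t)-\tfrac12\big)^+\theta\,dx\le-ct+t\int_0^1V\theta\,dx+m\int_0^t\!\!\int_0^1|\theta'|\,u\,dx\,dr.
\]
The last term is $o(t)$, because $u_0=0$ on $(0,\frac12)$.
This is a contradiction for small $t$.
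\qed

\end{document}
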